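\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Inequivalence by counting]{A counting proof of the inequivalence of the Walsh and trigonometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sanders proved that for $1<p<\infty$, $p\neq 2$, no isomorphism of $L_p[0,1)$ carries the Walsh functions onto the trigonometric functions. We give a short proof using only the pigeonhole principle, orthogonality and H\"older's inequality. By similar means we reprove his theorem on embeddings of group algebras, with an exponential bound in place of a polynomial one.
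\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{San21}, Sanders used structure theorems from additive combinatorics to tell apart various systems of characters on compact Abelian groups. The purpose of this note is to show that direct counting is enough.

Write $t_1,t_2,\dots$ for the binary digits of $t\in[0,1)$, taking the terminating expansion if there is one, and put $r_j(t):=(-1)^{t_{j+1}}$ for $j\in\N_0$. The products $w_J:=\prod_{j\in J}r_j$, with $J\subset\N_0$ finite, are the \textbf{Walsh functions}, and the exponentials $e_z(t):=\exp(2\pi izt)$, with $z\in\Z$, are the \textbf{trigonometric functions}. Wojtaszczyk \cite{Woj00} and Pe{\l}czy\'nski \cite[Problem 5.3]{Pel06} asked whether these systems can be ordered so as to be equivalent in $L_p$ for some $p\neq2$. The main result of \cite{San21} is that they cannot.

\begin{theorem}[Sanders]\label{thm.walsh}
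Suppose that $p\in(1,\infty)\setminus\{2\}$. Then no bijection between the Walsh functions and the trigonometric functions is the restriction of an isomorphism $L_p[0,1)\to L_p[0,1)$.
\end{theorem}

The Walsh--Paley ordering had been dealt with by Young \cite{You76}, and quantitatively in \cite{Woj00}. Hinrichs and Wenzel \cite{HW03} reduced the general case to showing that an injection $(\Z/2\Z)^k\to\Z$ preserves only $o(8^k)$ of the solutions to $a+b=c+d$, and they checked conditions of this type for many orderings. Sanders obtained the missing estimate by passing to a subset of the graph with small doubling, using the Balog--Szemer\'edi--Gowers theorem, and then applying Pl\"unnecke's inequality. The related estimates in \cite{San18} and \cite{BKM22} rest on the same two theorems.

We keep the reduction of Hinrichs and Wenzel, in a form needing no duality, and replace all of the additive combinatorics by the identity (\ref{eqn.key}) and a pigeonhole argument. The whole proof of Theorem \ref{thm.walsh} consists of Proposition \ref{prop.count} and the first proof in \S\ref{sec.walsh}.

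There is a second theorem in \cite{San21}, which sharpens work of Czuron and Wojciechowski \cite{CW13}, and it too has an elementary proof. For a compact Abelian group $G$ we give $L_1(G)$ the norm and convolution coming from Haar probability measure. We write $\wh G$ for the dual group, in additive notation, and $G^\omega$ for the product of countably infinitely many copies of $G$.

\begin{theorem}\label{thm.alg}
Suppose that $H$ is a finite Abelian group and $G$ is a compact Abelian torsion group of which $H^\omega$ is not a continuous homomorphic image. Then there are $\kappa>0$ and $n_0\in\N$, depending only on $G$ and $H$, such that every continuous injective algebra homomorphism $T:L_1(H^n)\to L_1(G)$ with $n\geq n_0$ has
\begin{equation*}
\|T\|\geq 2^{\kappa n}.
\end{equation*}
Consequently no continuous algebra homomorphism $L_1(H^\omega)\to L_1(G)$ is injective.
\end{theorem}

Sanders proved this with the lower bound $n^{1/4-o(1)}$, by way of a quantitative form of Cohen's idempotent theorem. At the end of \cite{San21} he explains that an exponential bound was claimed in an earlier version and withdrawn, and suggests that it could be recovered from a conjecture about sets of small algebra norm. We neither use nor prove that conjecture.

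\section{The combinatorial ingredients}\label{sec.count}

An \textbf{additive quadruple} in a finite subset $X$ of an Abelian group is a solution $(a,b,c,d)\in X^4$ of $a+b=c+d$. The number of these is the \textbf{additive energy} $E(X)$. If $X$ is a set of characters then, by orthogonality, $E(X)$ is the fourth power of the $L_4$-norm of their sum.

The idea of the next proof, to recover a configuration from a few sums and differences each confined to a small set, is due to Katz and Tao. We arrived at it by paring down the proof of their sums-differences inequality \cite[\S3]{KT99}.

\begin{proposition}\label{prop.count}
Suppose that $V=(\Z/2\Z)^k$, $N=2^k$, and $\Gamma\subset V\times\Z$ is the graph of an injection $\phi:V\to\Z$. Then $E(\Gamma)\leq 4N^{11/4}$.
\end{proposition}

\begin{proof}
We have to count the triples $(x,u,v)\in V^3$ with
\begin{equation}\label{eqn.quad}
\phi(x)+\phi(x+u+v)=\phi(x+u)+\phi(x+v).
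\end{equation}
For $h\in V$ define functions $D_h,S_h:V\to\Z$ by
\begin{equation*}
D_h(x):=\phi(x)-\phi(x+h)\quad\text{and}\quad S_h(x):=\phi(x)+\phi(x+h).
\end{equation*}
Since $u+u=0$, each of the three equations
\begin{equation}\label{eqn.three}
D_u(x+v)=D_u(x),\quad D_v(x+u)=D_v(x),\quad S_{u+v}(x+u)=S_{u+v}(x)
\end{equation}
is a rearrangement of (\ref{eqn.quad}), and so is
\begin{equation}\label{eqn.key}
D_u(x)+D_v(x)+S_{u+v}(x)=2\phi(x).
\end{equation}
Call a value of a function on $V$ \textbf{popular} for that function if it is taken at least $N^{3/4}$ times. Each function has at most $N^{1/4}$ popular values.

First count the solutions in which $D_u(x)$, $D_v(x)$ and $S_{u+v}(x)$ are popular for $D_u$, $D_v$ and $S_{u+v}$ respectively. There are $N^2$ choices of $(u,v)$, and then at most $N^{3/4}$ choices of the three values. These determine $\phi(x)$ by (\ref{eqn.key}), and hence determine $x$. So there are at most $N^{11/4}$ such solutions.

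Next count the solutions in which $D_u(x)$ is not popular. There are at most $N^2$ choices of $(x,u)$, and then fewer than $N^{3/4}$ choices of $v$ by the first equation in (\ref{eqn.three}). Again there are at most $N^{11/4}$ solutions. The same bound holds when $D_v(x)$ is not popular, by choosing $(x,v)$ first and using the second equation; and when $S_{u+v}(x)$ is not popular, by choosing $(x,u+v)$ first and using the third. Adding the four bounds completes the proof.
\end{proof}

The factor $4$ can be removed by the usual tensor power trick. The proof works unchanged with $\Z^j$ in place of $\Z$, so $E(\Gamma)^j=E(\Gamma^j)\leq4N^{11j/4}$ for all $j\in\N$, and therefore
\begin{equation}\label{eqn.clean}
E(\Gamma)\leq N^{11/4}.
\end{equation}

The rest of this section is needed only for Theorem \ref{thm.alg}, where doubling has to be replaced by multiplication by an arbitrary $m\in\N$. Separating two groups by means of such a dilation is the central idea of \cite{San21}. The count behind (\ref{eqn.triangle}) below is the one in Ruzsa's triangle inequality \cite[Lemma 2.6]{TV06}.

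\begin{proposition}\label{prop.dilate}
Suppose that $X$ is a set of $N\geq1$ elements of an Abelian group; $m\in\N$ and $\delta>0$ are parameters; and the map $(a,c)\mapsto c-ma$ on $X^2$ takes each value at most $\delta N$ times. Then $E(X)\leq4\delta^{1/(3m-1)}N^3$.
\end{proposition}

\begin{proof}
Put $\eta:=\delta^{1/(3m-1)}$. By a \textbf{line} we mean the set of additive quadruples $(a,b,c,d)$ in $X$ in which two of $a,b,c$ have prescribed values. Lines come in three families, each of at most $N^2$ lines, and every line has at most $N$ elements.

Start with all the additive quadruples. As long as some line contains at least one but fewer than $\eta N$ of the remaining quadruples, delete these. No line is used twice, so the set $Q$ left at the end has $|Q|\geq E(X)-3\eta N^3$, and every line meeting $Q$ does so in at least $\eta N$ elements.

For an integer linear form $\ell$ in $a,b,c,d$ put $\nu(\ell):=|\ell(Q)|/N$, so that $\nu$ is at most $1$ on each coordinate. Suppose that $\ell=\ell_1\pm\ell_2$ on $Q$, and that on each line of one family $\ell$ is constant and $\ell_2$ is injective. Moving along a line of that family writes any element of $\ell(Q)$ as $y_1\pm y_2$ for at least $\eta N$ pairs $(y_1,y_2)\in\ell_1(Q)\times\ell_2(Q)$. Hence
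\begin{equation}\label{eqn.triangle}
\nu(\ell)\leq\eta^{-1}\nu(\ell_1)\nu(\ell_2).
\end{equation}
This applies to each of the identities
\begin{align*}
b-c&=d-a,\\
b-ja&=(c-ja)+(b-c),\\
c-(j+1)a&=(b-ja)-d,
\end{align*}
using the lines on which the two variables on the left are fixed. In turn they give
\begin{equation*}
\nu(b-c)\leq\eta^{-1},\quad \nu(b-ja)\leq\eta^{-2}\nu(c-ja),\quad \nu(c-(j+1)a)\leq\eta^{-1}\nu(b-ja).
\end{equation*}
The last of these with $j=0$ shows that $\nu(c-a)\leq\eta^{-1}$, and by induction $\nu(c-ma)\leq\eta^{2-3m}$. Each value of $c-ma$ comes from at most $\delta N$ pairs $(a,c)$, and so from at most $\delta N^2$ quadruples. Thus $|Q|\leq\eta^{2-3m}\delta N^3=\eta N^3$, and $E(X)\leq4\eta N^3$.
\end{proof}

\section{Proof of Theorem \ref{thm.walsh}}\label{sec.walsh}

The function $F$ below, and the use of its fourth moment, come from \cite[\S\S3--4]{HW03}, which builds on \cite{Woj00}.

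\begin{proof}[Proof of Theorem \ref{thm.walsh}]
Suppose that $T$ is such an isomorphism. Replacing it by its inverse if necessary, we have $Tw_J=e_{\phi(J)}$ with $\phi$ injective. Let $k\in\N$ and $N:=2^k$, and identify $V=(\Z/2\Z)^k$ with the subsets of $\{0,\dots,k-1\}$, so that $w_Jw_{J'}=w_{J+J'}$. For $s\in[0,1)$ the function
\begin{equation*}
K_s:=\sum_{J\in V}w_J(s)w_J=\prod_{j=0}^{k-1}(1+r_j(s)r_j)
\end{equation*}
equals $N$ on the dyadic interval of length $1/N$ containing $s$ and vanishes elsewhere, so $\|K_s\|_p^p=N^{p-1}$. Put
\begin{equation*}
F(s,t):=\sum_{J\in V}w_J(s)e_{\phi(J)}(t)\quad\text{and}\quad I(q):=N^{1-q}\int_0^1\!\!\int_0^1|F(s,t)|^q\,dt\,ds.
\end{equation*}
Since $F(s,\cdot)=TK_s$ for every $s$, we have
\begin{equation}\label{eqn.bounded}
\|T^{-1}\|^{-p}\leq I(p)\leq\|T\|^p.
\end{equation}
Let $\Gamma$ be the graph of $\phi|_V$. By orthogonality and Proposition \ref{prop.count},
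\begin{equation*}
I(2)=1\quad\text{and}\quad I(4)=N^{-3}E(\Gamma)\leq4N^{-1/4}.
\end{equation*}
Now $\log I$ is convex by H\"older's inequality, and non-increasing because $|F|\leq N$. Since it vanishes at $2$, it follows that
\begin{equation}\label{eqn.convex}
I(p)\geq I(4)^{-\frac{2-p}{2}}\ \text{ if }p<2,\qquad I(p)\leq I(4)^{\min\{1,\frac{p-2}{2}\}}\ \text{ if }p>2.
\end{equation}
As $k\to\infty$ we get $I(p)\to\infty$ in the first case and $I(p)\to0$ in the second. Both contradict (\ref{eqn.bounded}).
\end{proof}

The same lines give the finite-dimensional version of the theorem in \cite[\S3]{San21}, with an explicit constant.

\begin{corollary}
Suppose that $1\leq p<2$; $W$ is the span in $L_p[0,1)$ of the $w_J$ with $J\subset\{0,\dots,k-1\}$; and $T:W\to L_p[0,1)$ is a linear map sending these $w_J$ to distinct trigonometric functions. Then $\|T\|\geq2^{k(2-p)/(8p)}$.
\end{corollary}

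\begin{proof}
The upper bound in (\ref{eqn.bounded}) only involves $T$ on $W$. Combine it with (\ref{eqn.convex}) and the bound $I(4)\leq2^{-k/4}$ from (\ref{eqn.clean}).
\end{proof}

\section{Proof of Theorem \ref{thm.alg}}

The hypothesis on $G$ and $H$ enters through an algebraic observation from \cite[\S4]{San21}, whose proof we include. It uses two standard facts: a compact Abelian torsion group has finite exponent \cite[\S2.5.3]{Rud90}, and an Abelian group of finite exponent is a direct sum of cyclic groups \cite[B8]{Rud90}. We write $m\cdot Z:=\{mz:z\in Z\}$.

\begin{lemma}\label{lem.m}
Suppose that $G$ and $H$ are as in Theorem \ref{thm.alg}. Then $|m\cdot\wh G|<\infty$ and $|m\cdot\wh H|\geq2$ for some $m\in\N$.
\end{lemma}

\begin{proof}
Since $G$ has finite exponent so does $\wh G$, which is therefore a direct sum of finite cyclic groups with only finitely many different orders. Let $m$ be the least common multiple of the orders occurring infinitely often, with $m=1$ if there are none. Multiplication by $m$ kills all but finitely many summands, so $m\cdot\wh G$ is finite. Moreover $\wh G$ contains a direct sum of infinitely many copies of $\Z/m\Z$.

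If $m\cdot\wh H$ were trivial then $\wh H$ would embed in a finite power of $\Z/m\Z$. The direct sum of countably infinitely many copies of $\wh H$, which is the dual of $H^\omega$, would then embed in $\wh G$. By Pontryagin duality this gives a continuous homomorphism of $G$ onto $H^\omega$, contrary to hypothesis.
\end{proof}

An embedding of group algebras has an associated graph of large energy. The obstacle described at the end of \cite{San21} is that this energy might be carried by a few very large fibres. We get round it by showing that the sizes of the fibres occupy few dyadic scales, and keeping only the most common scale.

\begin{lemma}\label{lem.scale}
Suppose that $G$ is a compact Abelian group; $K$ is a finite Abelian group; and $T:L_1(K)\to L_1(G)$ is an injective algebra homomorphism of norm $M$. Then there is a finite non-empty $X\subset\wh G\times\wh K$ such that
\begin{enumerate}
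\item[(i)] the projection $X\to\wh G$ is injective;
\item[(ii)] each fibre of the projection $X\to\wh K$ has size at most $16M|X|/|K|$;
\item[(iii)] $E(X)\geq2^{-9}M^{-5}|X|^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters $\gamma\in\wh K$ are non-zero idempotents of $L_1(K)$, and distinct ones have convolution zero. The same is therefore true of the functions $f_\gamma:=T\gamma$. Their Fourier transforms are thus indicator functions of disjoint non-empty sets $\Lambda_\gamma\subset\wh G$, which are finite by the Riemann--Lebesgue lemma, and $f_\gamma=\sum_{\lambda\in\Lambda_\gamma}\lambda$ as functions on $G$. Put
\begin{equation*}
F(x,y):=\sum_{\gamma\in\wh K}f_\gamma(x)\gamma(y)\quad\text{and}\quad g(x):=\int_K|F(x,y)|\,dy.
\end{equation*}
The function $F(\cdot,y)$ is the image under $T$ of the unit vector $|K|1_{\{-y\}}$, and $f_\gamma(x)$ is a Fourier coefficient of $F(x,\cdot)$. Hence
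\begin{equation}\label{eqn.major}
\|F\|_1=\int_Gg\leq M\quad\text{and}\quad|f_\gamma|\leq\min\{g,|\Lambda_\gamma|\}.
\end{equation}

For $s\in\{1,2,4,\dots\}$ let $A_s:=\{\gamma:s/2<|\Lambda_\gamma|\leq s\}$. If $\gamma\in A_s$ then Parseval's theorem and (\ref{eqn.major}) give
\begin{equation*}
\frac12<\frac1s\int_G|f_\gamma|^2\leq\int_G\min\{s,g^2/s\}.
\end{equation*}
Summing the geometric series over $s\leq g$ and over $s>g$ shows that $\sum_s\min\{s,g^2/s\}\leq4g$ pointwise, so at most $8M$ of the sets $A_s$ are non-empty. They partition $\wh K$, so we may fix $s$ with $|A_s|\geq|K|/(8M)$. Put
\begin{equation*}
X:=\{(\lambda,\gamma):\gamma\in A_s,\ \lambda\in\Lambda_\gamma\}.
\end{equation*}
Then (i) holds because the sets $\Lambda_\gamma$ are disjoint. Also $|X|\geq s|A_s|/2$, so
\begin{equation}\label{eqn.s}
s|K|\leq16M|X|,
\end{equation}
which gives (ii).

For (iii) put $P(x,y):=\sum_{\gamma\in A_s}f_\gamma(x)\gamma(y)$, so that $\|P\|_4^4=E(X)$. Let $B:=\{x\in G:g(x)\leq2Ms\}$ and $F_B(x,y):=1_B(x)F(x,y)$. By (\ref{eqn.major}) the complement of $B$ has measure at most $1/(2s)$. Integrating first in $y$, we get
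\begin{equation*}
\langle F_B,P\rangle=\sum_{\gamma\in A_s}\int_B|f_\gamma|^2\geq\sum_{\gamma\in A_s}\left(|\Lambda_\gamma|-\frac{|\Lambda_\gamma|^2}{2s}\right)\geq\frac{|X|}{2}
\end{equation*}
and, using (\ref{eqn.major}) and (\ref{eqn.s}),
\begin{equation*}
\|F_B\|_2^2=\sum_{\gamma\in\wh K}\int_B|f_\gamma|^2\leq|K|\int_Bg^2\leq2M^2s|K|\leq32M^3|X|.
\end{equation*}
Finally, H\"older's inequality with exponents $2,4,4$, applied to $|F_B|^{1/2}\cdot|F_B|^{1/2}\cdot|P|$, gives
\begin{equation*}
(|X|/2)^4\leq\|F_B\|_1^2\,\|F_B\|_2^2\,\|P\|_4^4\leq32M^5|X|E(X),
\end{equation*}
which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.alg}]
Take $m$ from Lemma \ref{lem.m}, put $L:=|m\cdot\wh G|$ and $M:=\|T\|$, and take $X$ from Lemma \ref{lem.scale} with $K:=H^n$. Since $|m\cdot\wh K|\geq2^n$, multiplication by $m$ on $\wh K$ has kernel of size at most $2^{-n}|K|$.

We count the pairs $(a,c)\in X^2$ with a given value of $c-ma$. The first coordinate of $c$ lies in a given coset of $m\cdot\wh G$, so by (i) there are at most $L$ choices of $c$. Once $c$ is chosen $ma$ is known, which leaves at most $2^{-n}|K|$ choices for the second coordinate of $a$, and so by (ii) at most $16M2^{-n}|X|$ choices of $a$. Proposition \ref{prop.dilate} therefore applies with $\delta=16LM2^{-n}$, and together with (iii) it gives
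\begin{equation*}
2^{-9}M^{-5}\leq4\left(16LM2^{-n}\right)^{1/(3m-1)}.
\end{equation*}
This rearranges to $2^n\leq2^{33m-7}LM^{15m-4}$. Hence $M\geq2^{n/(15m)}$ once $n$ is large in terms of $m$ and $L$, as required.

For the last assertion, composition with the projection $H^\omega\to H^n$ embeds $L_1(H^n)$ isometrically as a subalgebra of $L_1(H^\omega)$. A continuous injective algebra homomorphism $L_1(H^\omega)\to L_1(G)$ would thus have norm at least $2^{n/(15m)}$ for all large $n$, which is impossible.
\end{proof}

\end{document}
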